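\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{corollary}[teo]{Corollary}
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}

\title[Composition Factors in Blocks of Fixed Weight]{Composition Factors of Specht Modules in Blocks of Fixed Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the composition length of a Specht module for a symmetric group is bounded by an explicit function of the weight of its block. The bound depends neither on the characteristic nor on the core. The same is true for indecomposable projective modules, and for Iwahori--Hecke algebras of type $A$ over any field. The main step is to show that the decomposition matrix of a block is concentrated in a band whose width is linear in the weight.
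\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Problem 22 in R.~Brauer's list \cite{Brauer} asks whether the Cartan invariants of a $p$-block can be bounded in terms of the order of a defect group. For the symmetric groups $\fS_n$ this was settled by J.~Scopes \cite{Scopes1}, who showed that the $p$-blocks of a given weight $w$ fall into finitely many Morita equivalence classes. T.~Jost \cite{Jost} extended her theorem to Iwahori--Hecke algebras, where the role of $p$ is played by the quantum characteristic $e$.

The number of these classes grows with $e$, and so do the bounds that they provide. In small weights, however, no such growth takes place. A Specht module of weight $1$ has at most two composition factors. In weight $2$ an absolute bound can be read off from \cite{Scopes2}, \cite{Richards} and \cite{Fayers2}. In weight $3$ and characteristic at least $5$, every decomposition number is at most $1$ by a theorem of M.~Fayers \cite{Fayers3}. This raises the question of whether the length of a Specht module is always bounded in terms of the weight alone.

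In this article we answer the question. Let $F$ be any field, let $q\in F^\times$, and let $\cH_n$ be the Iwahori--Hecke algebra of $\fS_n$ over $F$ with parameter $q$. We assume that $1+q+\cdots+q^{e-1}=0$ for some $e\geq 2$, and we take $e$ minimal. When $q=1$ we have $\cH_n=F\fS_n$, and $e$ is the characteristic of $F$.

\begin{teo}\label{thmA}
Let $B$ be a block of $\cH_n$ of weight $w\geq 1$, and put $L(w)=(4w^5)^{4w^4}$.
\begin{enumerate}
\item[(i)] Every Specht module in $B$ has at most $(6w+9)^w$ pairwise non-isomorphic composition factors. Every simple $B$-module is a composition factor of $S^\lambda$ for at most $(6w+9)^w$ partitions $\lambda$.
\item[(ii)] Every Specht module in $B$ has composition length at most $L(w)$. Every indecomposable projective $B$-module has composition length at most $L(w)^2$.
\end{enumerate}
\end{teo}

It follows that the Loewy length of $B$, the row sums of its Cartan matrix and the valencies in its Ext-quiver are all bounded in terms of $w$ (Corollary \ref{cor:ext}).

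For general $w$, the closest earlier results that we know treat special blocks or special simple modules. There are closed formulas for Rouquier blocks, due to J.~Chuang and K.~M.~Tan \cite{CT} and to B.~Leclerc and H.~Miyachi \cite{LM}; see also \cite{JLM}. In characteristic zero, Chuang, Miyachi and Tan \cite{CMT} determined the columns of the decomposition matrix labelled by sufficiently generic partitions, and each of these has $2^w$ non-zero entries. We know of no earlier bound on the lengths in Theorem \ref{thmA} that holds for all $w$ and is independent of $e$, even in characteristic zero. The formulas for Rouquier blocks show that the bound in (i) cannot be replaced by anything smaller than $2^w$. We do not expect the bound in (ii) to be close to optimal.

\medskip

Theorem \ref{thmA} is a consequence of a restriction on where the non-zero decomposition numbers can lie. On the $e$-abacus, a partition $\lambda$ in $B$ is obtained from the core by $w$ elementary bead moves. We write $x_1(\lambda)\leq\cdots\leq x_w(\lambda)$ for the positions at which these moves end. We call the first empty position of the core on a runner a \textit{threshold}, so that $B$ has $e$ thresholds. Precise definitions are given in Section \ref{sec:abacus}.

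\begin{teo}\label{thmB}
Let $B$ be a block of $\cH_n$ of weight $w\geq 1$, and let $\lambda$ and $\mu$ be partitions in $B$ with $[S^\lambda:D^\mu]\neq 0$. Then for every $i\in\{1,\ldots,w\}$ we have $x_i(\lambda)\leq x_i(\mu)$, and fewer than $2w$ thresholds lie strictly between $x_i(\lambda)$ and $x_i(\mu)$.
\end{teo}

The inequality $x_i(\lambda)\leq x_i(\mu)$ is known (see \cite{Tan}), and the content of the theorem is its last assertion. Example \ref{ex:trivial} shows that $2w$ is optimal up to a factor of $2$. The idea of locating a bead move by counting runners goes back to \cite{Richards} and \cite{CMT}.

The proof of Theorem \ref{thmB} takes place in the Grothendieck group, and so it does not see the characteristic of $F$. The class of a simple module can be written as a combination of Specht modules in two ways, one from above and one from below. If Theorem \ref{thmB} failed, then $2w$ thresholds would separate these two expressions. In Section \ref{sec:vanishing} we use hook partitions on the corresponding runners to prove a vanishing theorem, which then forces the class to be zero. Theorems \ref{thmB} and \ref{thmA} are deduced in Section \ref{sec:proofs}.

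\section{Preliminaries}

We collect here the facts about Hecke algebras and symmetric functions that will be needed. Our general references are \cite{Mathas} and \cite{Macdonald}.

\subsection{Specht modules}

We label the Specht modules $S^\lambda$ as Dipper and James do, so that $S^{(n)}$ is the trivial module. The simple $\cH_n$-modules are the heads $D^\mu$ of the modules $S^\mu$ with $\mu$ an $e$-regular partition of $n$, and they are absolutely simple. We put $d_{\lambda\mu}=[S^\lambda:D^\mu]$. Then $d_{\mu\mu}=1$, and $d_{\lambda\mu}=0$ unless $\lambda\trianglelefteq\mu$ in the dominance order. By Brauer reciprocity, the projective cover $P^\mu$ of $D^\mu$ satisfies
\begin{equation}\label{eq:reciprocity}
[P^\mu]=\sum_\lambda d_{\lambda\mu}[S^\lambda]
\end{equation}
in the Grothendieck group $G_0(\cH_n)$. Two Specht modules lie in the same block if and only if their labels have the same $e$-core $\kappa$. The \textit{weight} of this block is $(n-|\kappa|)/e$.

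Twisting by the automorphism $T_i\mapsto q-1-T_i$ of $\cH_n$ sends $[S^\lambda]$ to $[S^{\lambda'}]$, where $\lambda'$ is the conjugate of $\lambda$. It sends $D^\mu$ to a simple module $D^{m(\mu)}$, and $m$ is called the Mullineux map. Hence $d_{\lambda\mu}=d_{\lambda'\,m(\mu)}$. We write
$$\mu^\diamond=m(\mu)'.$$
Since $d_{\mu^\diamond\mu}=1$, the partitions $\mu$ and $\mu^\diamond$ lie in the same block.

We shall use the following consequence of the Jantzen--Schaper formula \cite{JM}.

\begin{teo}\label{thm:JS}
There is a function $\upsilon$ on the positive integers, with $\upsilon(h)=0$ for $e\nmid h$ and $1\leq\upsilon(ek)\leq k$ for all $k\geq1$, such that the following holds. If $\mu$ is $e$-regular and $\lambda\neq\mu$, then
$$d_{\lambda\mu}\leq\sum_{\nu\rhd\lambda}c_{\lambda\nu}\,d_{\nu\mu},\qquad\text{where}\quad c_{\lambda\nu}=\sum_{(g,g')}\pm\,\upsilon(|g|).$$
The second sum runs over the pairs consisting of a rim hook $g$ of $\lambda$ and a rim hook $g'$ of $\nu$ such that $\lambda\smallsetminus g=\nu\smallsetminus g'$.
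\end{teo}

For $q=1$ one takes $\upsilon(h)$ to be the $e$-adic valuation of $h$. For $q\neq1$ one takes the order of vanishing of $1+t+\cdots+t^{h-1}\in F[t]$ at $t=q$. The signs will not matter to us.

\subsection{The abacus}\label{sec:abacus}

The \textit{content} of a node $(i,j)$ is $j-i$. For a partition $\lambda$ let $\beta(\lambda)=\{\lambda_i-i\ :\ i\geq1\}$. Adding a rim hook of length $h$ to $\lambda$ amounts to replacing some $y\in\beta(\lambda)$ by $y+h\notin\beta(\lambda)$. The added nodes then have contents $y+1,\ldots,y+h$.

Let $B$ be a block with core $\kappa$ and weight $w$. In each residue class modulo $e$ there is a least integer that does not belong to $\beta(\kappa)$. These $e$ integers are the \textit{thresholds} of $B$. If $\lambda$ has core $\kappa$ and $c$ is a threshold, then there is a unique partition $\lambda^c$ such that
$$\beta(\lambda)\cap(c+e\ZZ)=c+e\,\beta(\lambda^c).$$
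The family $(\lambda^c)_c$ is the $e$-quotient of $\lambda$. Taking quotients is a bijection from the partitions in $B$ to the $e$-tuples of partitions of total size $w$. Each $\lambda$ in $B$ has exactly $w$ rim hooks of length divisible by $e$.

\begin{definition}
The \textit{position} of a node $(i,j)$ of $\lambda^c$ is the integer $c+e(j-i)$. For $\lambda$ in $B$, we let $x_1(\lambda)\leq\cdots\leq x_w(\lambda)$ be the positions of the $w$ nodes of its quotient. For $\lambda$ and $\nu$ in $B$ we write $\lambda\preceq\nu$ if $x_i(\lambda)\leq x_i(\nu)$ for all $i$.
\end{definition}

A partition is determined by the multiset of its contents. Hence a partition in $B$ is determined by its positions, and $\preceq$ is a partial order. It is the product order of \cite{Tan}. We record two observations.
\begin{enumerate}
\item[(P1)] If $\lambda^c$ is not empty, then $c$ is one of the positions of $\lambda$, namely that of the node $(1,1)$.
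\item[(P2)] Replacing $y\in\beta(\lambda)$ by $y+ek\notin\beta(\lambda)$, where $k\geq1$, adds a rim hook of length $k$ to one component of the quotient. The new positions are $y+e,y+2e,\ldots,y+ek$.
\end{enumerate}
By (P2), if $\lambda$ is built from $\kappa$ by adding $w$ rim hooks of length $e$, then its positions are the largest contents of these hooks. So the positions of $\lambda'$ are the integers $e-1-x_i(\lambda)$, and conjugation reverses the order $\preceq$.

\begin{lemma}\label{lem:step}
If $\lambda\lhd\nu$ and $c_{\lambda\nu}\neq0$, then $\lambda$ and $\nu$ lie in the same block and $\lambda\prec\nu$.
\end{lemma}

\begin{proof}
There are a partition $\sigma$ and an integer $k\geq1$ such that $\lambda$ and $\nu$ are obtained from $\sigma$ by adding rim hooks of length $ek$. Suppose that these correspond to the replacements $y\mapsto y+ek$ and $z\mapsto z+ek$ respectively. The sum of the contents of $\nu$ exceeds that of $\lambda$ by $ek(z-y)$. Since $\lambda\lhd\nu$, this number is positive, so $y<z$. By (P2), the positions of $\nu$ are obtained from those of $\lambda$ by increasing $k$ of them by $z-y$. Hence $\lambda\prec\nu$.
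\end{proof}

\begin{proposition}\label{prop:sandwich}
Let $\mu$ be an $e$-regular partition in $B$.
\begin{enumerate}
\item[(i)] If $d_{\lambda\mu}\neq0$, then $\mu^\diamond\preceq\lambda\preceq\mu$.
\item[(ii)] The class $[D^\mu]$ is a linear combination of the classes $[S^\nu]$ with $\nu\succeq\mu$. It is also a linear combination of the classes $[S^\nu]$ with $\nu\preceq\mu^\diamond$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $d_{\lambda\mu}\neq0$ and $\lambda\neq\mu$. By Theorem \ref{thm:JS} there is $\nu\rhd\lambda$ with $c_{\lambda\nu}d_{\nu\mu}\neq0$. Lemma \ref{lem:step} and downward induction on the dominance order give $\lambda\preceq\mu$. In the same way $d_{\lambda'\,m(\mu)}\neq0$ gives $\lambda'\preceq m(\mu)$, that is, $\mu^\diamond\preceq\lambda$. This proves (i).

By (i), the square matrix $(d_{\nu\rho})$ indexed by the $e$-regular partitions in $B$ is unitriangular with respect to $\preceq$. Inverting it gives the first assertion of (ii). For the second, apply the first to $D^{m(\mu)}$ and twist.
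\end{proof}

\subsection{The Grothendieck group of a block}

Let $\Lambda=\QQ[\pp_1,\pp_2,\ldots]$ be the ring of symmetric functions, where $\pp_k$ is the power sum of degree $k$, and let $\Lambda_+$ be its ideal of elements without constant term. We denote the Schur functions by $s_\lambda$. By the Murnaghan--Nakayama rule, $\pp_ks_\lambda$ is a signed sum of the $s_\nu$ for which $\nu$ is obtained from $\lambda$ by adding a rim hook of length $k$.

The tensor product of two graded $\Lambda$-modules is made into a graded $\Lambda$-module by letting $\pp_k$ act as $\pp_k\otimes1+1\otimes\pp_k$. In particular $\Lambda^{\otimes e}$ is a $\Lambda$-module. We index its tensor factors by the thresholds of $B$.

\begin{lemma}\label{lem:groth}
There are signs $\varepsilon(\lambda)$ such that the linear map
$$\delta:(\Lambda^{\otimes e})_w\longrightarrow\QQ\otimes G_0(B),\qquad\bigotimes_c s_{\lambda^c}\longmapsto\varepsilon(\lambda)[S^\lambda],$$
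has kernel $(\Lambda_+\cdot\Lambda^{\otimes e})_w$.
\end{lemma}

\begin{proof}
Consider first the map $\Lambda\rightarrow\bigoplus_n\QQ\otimes G_0(\cH_n)$ given by $s_\lambda\mapsto[S^\lambda]$. We claim that its kernel is the ideal generated by $\pp_e,\pp_{2e},\ldots$. For $F\fS_n$ this says that a virtual character has zero reduction if and only if it vanishes on the $e$-regular classes.

In general, the orthogonal complement of the kernel is the span $\mathcal{P}$ of the characters $\sum_\lambda d_{\lambda\mu}s_\lambda$ of the projective modules. The space $\mathcal{P}$ contains $1$. It is stable under the $i$-induction operators, which add a node of content congruent to $i$ modulo $e$ in all possible ways. The smallest subspace of $\Lambda$ with these two properties is $\QQ[\pp_k:e\nmid k]$, the basic representation of $\widehat{\mathfrak{sl}}_e$ (see \cite{LLT}). In degree $n$ both spaces have dimension equal to the number of $e$-regular partitions of $n$. Hence they coincide, and the claim follows on taking orthogonal complements.

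Multiplication by $\pp_{ek}$ preserves the span of the Schur functions with a given core $\kappa$. Let $\varepsilon(\lambda)$ be the product of the signs of the rim $e$-hooks in any removal of $\lambda$ down to $\kappa$. Then $s_\lambda\mapsto\varepsilon(\lambda)\bigotimes_cs_{\lambda^c}$ identifies this span with $\Lambda^{\otimes e}$. By the Murnaghan--Nakayama rule, it transforms multiplication by $\pp_{ek}$ into the action of $\pp_k$. The lemma follows.
\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

In this section all $\Lambda$-modules are graded by the non-negative integers and are finite-dimensional in each degree. For such a module $M$ we put
$$\overline{M}=M/\Lambda_+M\qquad\text{and}\qquad T(M)=\operatorname{Tor}_1^\Lambda(M,\QQ).$$
The component $T(M)_d$ is the middle homology of the Koszul complex
$$\bigoplus_{1\leq k<k'}M_{d-k-k'}\longrightarrow\bigoplus_{k\geq1}M_{d-k}\longrightarrow M_d.$$
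So it depends only on the part of $M$ in degrees at most $d$, and it is zero for $d\leq0$. We have $T(M)=0$ if $M$ is free. A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
\begin{equation}\label{eq:les}
T(M')\longrightarrow T(M)\longrightarrow T(M'')\longrightarrow\overline{M'}\longrightarrow\overline{M}.
\end{equation}

\begin{definition}
A \textit{marked module} is a $\Lambda$-module $M$ with a homogeneous basis and two functions $\ell$ and $r$ from this basis to $\ZZ_{\geq0}$, such that
\begin{enumerate}
\item $\ell(b)+r(b)\leq\deg b$ for every basis element $b$;
\item if a basis element $b'$ occurs in $\pp_kb$, then $\ell(b')\geq\ell(b)$ and $r(b')\geq r(b)$.
\end{enumerate}
For $u,v\in\ZZ$, let $M^{\ell>u}$ and $M^{r>v}$ be the submodules spanned by the basis elements with $\ell(b)>u$ and with $r(b)>v$ respectively. Put
$$M(u,v)=M/(M^{\ell>u}+M^{r>v}).$$
We say that $M$ is \textit{$j$-good} if $T(M(u,v))_d=0$ for all integers $u,v,d$ with $d\leq\min(j,\,u+v+1)$.
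\end{definition}

Every marked module is $0$-good, and $M(u,v)=0$ if $u$ or $v$ is negative. By condition (1),
\begin{equation}\label{eq:disjoint}
(M^{\ell>u}\cap M^{r>v})_d=0\qquad\text{for }d\leq u+v+1.
\end{equation}
A tensor product of marked modules is marked by the product basis, with $\ell$ and $r$ extended additively. The reason for the definition is the following lemma.

\begin{lemma}\label{lem:separate}
Let $M$ be $d$-good and let $u+v+1=d$. If $f\in(M^{\ell>u})_d$ and $g\in(M^{r>v})_d$ satisfy $f-g\in\Lambda_+M$, then $f\in\Lambda_+M$.
\end{lemma}

\begin{proof}
Let $I=M^{\ell>u}+M^{r>v}$. Since $T(M/I)_d=0$, the map $\overline{I}\to\overline{M}$ is injective in degree $d$ by \eqref{eq:les}. Therefore $f-g\in\Lambda_+I$. Write $f-g=f_0-g_0$, where $f_0\in\Lambda_+M^{\ell>u}$ and $g_0\in\Lambda_+M^{r>v}$ have degree $d$. Then $f-f_0=g-g_0$ is zero by \eqref{eq:disjoint}. Hence $f=f_0\in\Lambda_+M$.
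\end{proof}

Goodness survives tensoring with an arbitrary marked module.

\begin{lemma}\label{lem:tensor}
Let $M$ be $j$-good, and let $N$ be a marked module which is zero in degrees less than $k$. Then $N\otimes M$ is $(j+k)$-good.
\end{lemma}

\begin{proof}
Let $d\leq\min(j+k,u+v+1)$. Filter $(N\otimes M)(u,v)$ by the submodules spanned by the images of the tensors $b\otimes b'$ with $\deg b\geq t$. For $t>d$ this submodule is zero in degrees at most $d$. On each successive quotient $\pp_1,\pp_2,\ldots$ act through the second factor only. So the $t$-th quotient is the direct sum, over the basis elements $b$ of $N$ of degree $t$, of the modules
$$M(u-\ell(b),\,v-r(b))$$
with degrees raised by $t$. For such an element $b$ we have $d-t\leq j$ and
$$d-t\leq(u-\ell(b))+(v-r(b))+1.$$
Hence $T$ of every successive quotient vanishes in degree $d$, and the lemma follows from \eqref{eq:les}.
\end{proof}

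We now introduce the marked modules that we need. Let $\sL$ be $\Lambda$ itself with the basis of Schur functions, where $\ell(s_\lambda)$ and $r(s_\lambda)$ are the numbers of nodes of $\lambda$ of negative and of positive content. The nodes of content zero are counted by neither function. The Schur functions $s_\lambda$ with $\lambda\supseteq(2,2)$ span an ideal $\sK$. The quotient ring $\sH=\sL/\sK$ has a basis consisting of $1$ and the signed hooks
$$\eta_{a,b}=(-1)^bs_{(a+1,1^b)}\qquad(a,b\geq0).$$
Both $\sK$ and $\sH$ are marked modules, with $r(\eta_{a,b})=a$ and $\ell(\eta_{a,b})=b$. The specialization $\pp_k\mapsto X^k-Y^k$ kills $\sK$ and sends $\eta_{a,b}$ to $(X-Y)X^aY^b$, so it embeds $\sH$ in $\QQ[X,Y]$. Thus in $\sH$ we have
\begin{equation}\label{eq:hooks}
\pp_k=\sum_{a+b=k-1}\eta_{a,b},\qquad\eta_{a,b}\,\eta_{a',b'}=\eta_{a+a'+1,\,b+b'}-\eta_{a+a',\,b+b'+1}.
\end{equation}

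Finally, let $R$ be the polynomial ring over $\QQ$ in variables $z_{a,b}$ of degree $a+b+1$, for $a,b\geq0$. We let $\pp_k$ act on $R$ as multiplication by $\sum_{a+b=k-1}z_{a,b}$. We mark $R$ by its monomial basis, with $r(\prod_iz_{a_i,b_i})=\sum_ia_i$ and $\ell(\prod_iz_{a_i,b_i})=\sum_ib_i$.

\begin{lemma}\label{lem:poly}
The marked module $R$ is $j$-good for every $j$.
\end{lemma}

\begin{proof}
Let $u,v\geq0$, and put $I=R^{\ell>u}$ and $J=R^{r>v}$. For $k\geq1$ and $0\leq i\leq k$ define
$$y_{k,i}=\sum_{i\leq a<k}z_{a,k-1-a}\qquad\text{and}\qquad y'_{k,i}=\sum_{0\leq a<i}z_{a,k-1-a}.$$
Their sum is the element by which $\pp_k$ acts.

The elements $y_{k,i}$ with $0\leq i<k$ generate $R$ freely. Moreover $y_{k,i}$ is the sum of the variable of degree $k$ with $r=i$ and of variables with larger values of $r$. Hence $J$ is spanned by the monomials $\prod_ty_{k_t,i_t}$ with $\sum_ti_t>v$. Since $\pp_k$ acts as $y_{k,0}$, the $\Lambda$-module $R/J$ is free.

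Similarly, the $y'_{k,i}$ with $0<i\leq k$ generate $R$ freely, and $I$ is spanned by the monomials $\prod_ty'_{k_t,i_t}$ with $\sum_t(k_t-i_t)>u$. Since $\pp_k$ acts as $y'_{k,k}$, the module $R/I$ is free as well.

Now $\overline{R}$ is the polynomial ring in the $y_{k,i}$ with $0<i<k$, and $y'_{k,i}=-y_{k,i}$ in $\overline{R}$. So the images of $I$ and $J$ in $\overline{R}$ are spanned by monomials in the same variables. A monomial that lies in both images has degree
$$\sum_t(k_t-i_t)+\sum_ti_t\geq u+v+2.$$
Hence the two images intersect trivially in every degree $d\leq u+v+1$.

Apply \eqref{eq:les} to the exact sequence
$$0\longrightarrow R/(I\cap J)\longrightarrow R/I\oplus R/J\longrightarrow R(u,v)\longrightarrow0.$$
The middle term is free, and $I\cap J$ is zero in degrees at most $u+v+1$ by \eqref{eq:disjoint}. So for $d\leq u+v+1$ the space $T(R(u,v))_d$ is isomorphic to the kernel of the map
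$$\overline{R}_d\longrightarrow(\overline{R/I})_d\oplus(\overline{R/J})_d.$$
We have just shown that this kernel is zero.
\end{proof}

The next step reduces a tensor power of $\sH$ to its symmetric part, which agrees with $R$ in low degrees.

\begin{proposition}\label{prop:hooks}
If $C\geq2j$, then $\sH^{\otimes C}$ is $j$-good.
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $j\geq1$ and $M=\sH^{\otimes C}$, and fix $u,v,d$ with $d\leq\min(j,u+v+1)$. The group $\fS_C$ permutes the tensor factors of $M$. This action commutes with $\Lambda$ and preserves $\ell$ and $r$.

Let $\tau$ be the transposition of the first two factors, and let $N$ be the part of $\sH\otimes\sH$ of positive degree. Then $1-\tau$ maps $M$ into
$$M'=N\otimes\sH^{\otimes(C-2)}.$$
So the endomorphism $1-\tau$ of $M(u,v)$ factors through its submodule $M'(u,v)$. By induction $\sH^{\otimes(C-2)}$ is $(j-1)$-good, and therefore $M'$ is $j$-good by Lemma \ref{lem:tensor}. It follows that $\tau$ acts trivially on $T(M(u,v))_d$. By symmetry so does every transposition. As we work over $\QQ$, taking invariants is exact, and we conclude that
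$$T(M(u,v))_d=T\big(M(u,v)^{\fS_C}\big)_d.$$

Let $\phi:R\to M^{\fS_C}$ be the ring homomorphism defined by
$$\phi(z_{a,b})=\sum_{i=1}^C1^{\otimes(i-1)}\otimes\eta_{a,b}\otimes1^{\otimes(C-i)}.$$
It is $\Lambda$-linear by the first formula in \eqref{eq:hooks}. A monomial $z=z_{a_1,b_1}\cdots z_{a_t,b_t}$ of degree at most $C$ has $t\leq C$. We associate to it the sum $o(z)$ of the $\fS_C$-orbit of
$$\eta_{a_1,b_1}\otimes\cdots\otimes\eta_{a_t,b_t}\otimes1^{\otimes(C-t)}.$$
These orbit sums form a basis of $M^{\fS_C}$ in degrees at most $C$. By the second formula in \eqref{eq:hooks}, $\phi(z)$ is a positive multiple of $o(z)$ plus a combination of elements $o(z')$, where $z'$ has fewer than $t$ factors, $\ell(z')\geq\ell(z)$ and $r(z')\geq r(z)$.

By this triangularity, $\phi$ induces a map $R(u,v)\to M(u,v)^{\fS_C}$ which is bijective in degrees at most $C$. Since $d\leq C$, we obtain $T(M(u,v))_d\cong T(R(u,v))_d$. This is zero by Lemma \ref{lem:poly}.
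\end{proof}

\begin{teo}\label{thm:vanishing}
For every marked module $N$ and every $j\geq0$, the marked module $N\otimes\sL^{\otimes2j}$ is $j$-good.
\end{teo}

\begin{proof}
By Lemma \ref{lem:tensor} it is enough to prove the following: a tensor product of at least $2j$ factors, each equal to $\sL$ or to $\sH$, is $j$-good. We argue by induction on $j$, and for fixed $j\geq1$ by induction on the number of factors $\sL$. If there are none, Proposition \ref{prop:hooks} applies. Otherwise write the product as $\sL\otimes M$. For all $u$ and $v$ we have an exact sequence
$$0\longrightarrow(\sK\otimes M)(u,v)\longrightarrow(\sL\otimes M)(u,v)\longrightarrow(\sH\otimes M)(u,v)\longrightarrow0,$$
because the basis of $\sL$ is the disjoint union of those of $\sK$ and $\sH$, up to signs. The module $M$ is $(j-1)$-good and $\sK$ is zero in degree $0$, so $\sK\otimes M$ is $j$-good by Lemma \ref{lem:tensor}. The module $\sH\otimes M$ has fewer factors $\sL$ than $\sL\otimes M$, so it is $j$-good too. The result follows from \eqref{eq:les}.
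\end{proof}

\section{Bounds for composition factors}\label{sec:proofs}

Throughout this section $B$ is a block of $\cH_n$ of weight $w\geq1$. We first show that the Mullineux map cannot move a position across many thresholds.

\begin{proposition}\label{prop:mull}
Let $\mu$ be an $e$-regular partition in $B$ and let $1\leq i\leq w$. Then fewer than $2w$ thresholds lie strictly between $x_i(\mu^\diamond)$ and $x_i(\mu)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:sandwich} we have $x_i(\mu^\diamond)\leq x_i(\mu)$. Suppose that there are thresholds $t_1,\ldots,t_{2w}$ with
$$x_i(\mu^\diamond)<t_1<\cdots<t_{2w}<x_i(\mu).$$
We mark each factor of $M=\Lambda^{\otimes e}$, using the basis of Schur functions. The factors indexed by $t_1,\ldots,t_{2w}$ are marked as $\sL$. On the factor indexed by any other threshold $c$, we let $\ell(s_{\lambda^c})$ be the number of nodes of $\lambda^c$ with position less than $t_1$, and $r(s_{\lambda^c})$ the number with position greater than $t_{2w}$. By Theorem \ref{thm:vanishing}, $M$ is $w$-good.

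For a partition $\nu$ in $B$, let $b_\nu=\bigotimes_cs_{\nu^c}$. If $c\in\{t_1,\ldots,t_{2w}\}$, then a node of $\nu^c$ with position less than $t_1$ has negative content, and a node with position greater than $t_{2w}$ has positive content. Therefore
$$\ell(b_\nu)\geq|\{k\ :\ x_k(\nu)<t_1\}|\qquad\text{and}\qquad r(b_\nu)\geq|\{k\ :\ x_k(\nu)>t_{2w}\}|.$$
In particular $\ell(b_\nu)\geq i$ if $\nu\preceq\mu^\diamond$, and $r(b_\nu)\geq w-i+1$ if $\nu\succeq\mu$.

Put $u=i-1$ and $v=w-i$, so that $u+v+1=w$. Let $\delta$ be as in Lemma \ref{lem:groth}. By Proposition \ref{prop:sandwich}(ii) there are $f\in(M^{\ell>u})_w$ and $g\in(M^{r>v})_w$ such that
$$\delta(f)=[D^\mu]=\delta(g).$$
Lemma \ref{lem:groth} gives $f-g\in\Lambda_+M$, and hence $f\in\Lambda_+M$ by Lemma \ref{lem:separate}. Using Lemma \ref{lem:groth} once more, we find that $[D^\mu]=\delta(f)=0$, which is absurd.
\end{proof}

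\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{prop:sandwich}(i) we have $x_i(\mu^\diamond)\leq x_i(\lambda)\leq x_i(\mu)$. Now apply Proposition \ref{prop:mull}.
\end{proof}

\begin{example}\label{ex:trivial}
Let $w\leq e-2$ and let $\mu=(ew)$, so that $D^\mu$ is the trivial module. The core is empty, the thresholds are $0,1,\ldots,e-1$, and $x_i(\mu)=ie-1$. The sign module is labelled by $m(\mu)=((w+1)^w,w^{e-1-w})$, and so $\mu^\diamond=((e-1)^w,w)$. The positions of $\mu^\diamond$ are
$$e-1-w,\ e-w,\ \ldots,\ e-2.$$
Thus $w-1$ thresholds lie strictly between $x_1(\mu^\diamond)$ and $x_1(\mu)$, although $d_{\mu^\diamond\mu}=1$. Hence the number $2w$ in Theorem \ref{thmB} cannot be replaced by anything smaller than $w$.
\end{example}

To pass from Theorem \ref{thmB} to Theorem \ref{thmA} we need an elementary count.

\begin{lemma}\label{lem:count}
Let $\mathcal{T}$ be a set of at most $w(2w+1)$ thresholds. Then there are at most $(6w+9)^w$ partitions $\lambda$ in $B$ such that $\lambda^c$ is empty for all $c\notin\mathcal{T}$.
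\end{lemma}

\begin{proof}
A positive integer $k$ has at most $2^{k-1}$ partitions. So for $0<t<1/2$ the number in question is at most
$$t^{-w}\Big(1+\frac{t}{1-2t}\Big)^{w(2w+1)}.$$
For $t=1/(2w+3)$ this equals $(2w+3)^w\big(1+\frac1{2w+1}\big)^{w(2w+1)}$, which is at most $(2w+3)^w3^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\mu$ be an $e$-regular partition in $B$, and let
$$\Omega=\{\lambda\ :\ d_{\lambda\mu}\neq0\}.$$
Let $\mathcal{T}$ be the set of thresholds $c$ such that, for some $i$, either $c=x_i(\mu)$ or $c$ is among the $2w$ largest thresholds less than $x_i(\mu)$. Then $|\mathcal{T}|\leq w(2w+1)$.

Suppose that $\lambda\in\Omega$ and that $\lambda^c$ is not empty. By (P1) we have $c=x_i(\lambda)$ for some $i$, and so $c\in\mathcal{T}$ by Theorem \ref{thmB}. Lemma \ref{lem:count} now gives $|\Omega|\leq(6w+9)^w$. If instead $\lambda$ is fixed, the same argument applies with the $2w$ smallest thresholds greater than each $x_i(\lambda)$. It shows that $d_{\lambda\mu}\neq0$ for at most $(6w+9)^w$ partitions $\mu$. This proves (i).

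For (ii), we keep $\mu$, $\Omega$ and $\mathcal{T}$ as above. All positions of all partitions in $\Omega$ lie in the set
$$\mathcal{X}=\{c+ek\ :\ c\in\mathcal{T},\ |k|<w\},$$
and $|\mathcal{X}|\leq w(2w+1)(2w-1)=4w^3-w$. For $\lambda\in\Omega$ put
$$h(\lambda)=\sum_{i=1}^w|\{x\in\mathcal{X}\ :\ x_i(\lambda)<x\leq x_i(\mu)\}|.$$
Then $h(\mu)=0$ and $h(\lambda)\leq w(|\mathcal{X}|-1)\leq4w^4-2w$. Moreover $h(\nu)<h(\lambda)$ whenever $\lambda,\nu\in\Omega$ and $\lambda\prec\nu$.

Let $\lambda\in\Omega$. We count the triples $(\nu,g,g')$ with $\nu\in\Omega$ that contribute to the coefficients $c_{\lambda\nu}$ of Theorem \ref{thm:JS}. There are $w$ choices for a rim hook $g$ of $\lambda$ of length $ek$ with $k\geq1$, and $\upsilon(ek)\leq k\leq w$. Once $g$ is chosen, (P2) shows that $\nu$ and $g'$ are determined by the least of the $k$ positions created when $g'$ is added to $\lambda\smallsetminus g$. This position belongs to $\mathcal{X}$. Hence
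$$\sum_{\nu\in\Omega,\ \nu\rhd\lambda}|c_{\lambda\nu}|\leq w^2|\mathcal{X}|\leq4w^5.$$
By Theorem \ref{thm:JS}, Lemma \ref{lem:step} and induction on $h(\lambda)$, we obtain
$$d_{\lambda\mu}\leq(4w^5)^{h(\lambda)}\leq(4w^5)^{4w^4-2w}.$$

Since $6w+9\leq(4w^5)^2$, this inequality and part (i) show that every row sum and every column sum of the decomposition matrix of $B$ is at most $L(w)$. The row sums are the composition lengths of the Specht modules. By \eqref{eq:reciprocity}, the composition length of $P^\mu$ is
$$\sum_\lambda d_{\lambda\mu}\sum_\rho d_{\lambda\rho}\leq L(w)^2.$$
This completes the proof.
\end{proof}

\begin{corollary}\label{cor:ext}
The Loewy length of $B$ and all row sums of its Cartan matrix are at most $L(w)^2$. Moreover, for every simple $B$-module $D$ and every $k\geq0$,
$$\sum_{\rho}\dim\operatorname{Ext}^k_B(D,D^\rho)\leq L(w)^{2k},$$
where the sum runs over all $e$-regular partitions $\rho$ in $B$.
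\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{thmA}(ii). That theorem also shows that the projective cover of a $B$-module of length $l$ has length at most $L(w)^2\,l$. Hence the $k$-th syzygy of $D$ has length at most $L(w)^{2k}$. The displayed sum is the length of the head of this syzygy.
\end{proof}

\end{document}
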